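# A counterexample to the X-ray attractor conjecture for Thurston's pullback map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartholdi, Dudko and Pilgrim proved that, for a non-Lattès rational map with four postcritical points, repeatedly lifting and closing loops in moduli space has a finite attractor. They conjectured the same for any number of postcritical points. We disprove this with a rational map of degree 315 having five postcritical points. For the same map, iterated pullback can raise the length of a simple closed curve to a power greater than 3/2. So the exponential decay of curves known for polynomials fails for rational maps.

## 1. Introduction

Let $f$ be a postcritically finite rational map, and $P$ a finite forward-invariant set containing its critical values. Let $\mathcal T$ be the Teichmüller space of $(\widehat{\mathbb C},P)$, with Teichmüller metric $d$. Let $G$ be the pure mapping class group and $\mathcal M=\mathcal T/G$. Thurston's pullback map $\sigma=\sigma_f$ fixes the point $o$ given by the standard complex structure. If $f$ has hyperbolic orbifold, every $\sigma$-orbit converges to $o$ [DH].

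The map $\sigma$ descends to a correspondence $\phi,\rho\colon\mathcal W\rightrightarrows\mathcal M$. Here $\phi$ is a finite covering and $\rho$ is induced by $\sigma$. Let $\star\in\mathcal M$ and $\tilde\star\in\mathcal W$ be the images of $o$. Fix a finite set $\mathsf X$ of paths from $\star$ to points of $\rho(\phi^{-1}(\star))$.

An **$\mathsf X$-ray** is a sequence in $\pi_1(\mathcal M,\star)\cong G$ in which each loop comes from the previous one as follows. Lift it by $\phi$ starting at $\tilde\star$, apply $\rho$, and close the resulting path with the reverse of a path in $\mathsf X$. Iterations of this kind go back to the solution of the twisted rabbit problem [BN].

**Conjecture** (Bartholdi–Dudko–Pilgrim [BDP, §1.3; see also Remark 10 in §1.1]). *If $f$ is not a Lattès map, then for every finite $\mathsf X$ there is a finite subset of $G$ in which every $\mathsf X$-ray eventually lies.*

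### Previous results

The conjecture holds for $|P|=4$; this is the main theorem of [BDP]. It also holds for hyperbolic polynomials, where lifting is uniformly contracting ([N]; see [BDP, Remark 2]).

It was proposed as a route to finite attractors for graphs and to Pilgrim's curve attractor conjecture [P2]. The curve conjecture is known, among other cases, for polynomials [BLMW] and for certain gluings of polynomials [Wu]. Kahn and Park [KP] constrain its possible counterexamples in general.

For polynomials, Wang and Zhang [WZ] proved a quantitative form: every essential component $\delta$ of $f^{-n}(\xi)$ satisfies
$$\ell(\delta)\le Ce^{-\varepsilon n}\ell(\xi)+C. \tag{1}$$
Here $\ell$ is geodesic length in the hyperbolic metric of $\widehat{\mathbb C}\setminus P$, which is comparable to the intersection complexity they use.

### New results

**Theorem 1.** *There is a rational map $f$ of degree 315 whose postcritical set $P$ has five points, together with constants $C,\varepsilon>0$ and elements $x_n\in G$, such that for all $n\ge0$*
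$$d\big(\sigma(x_no),\,x_{n+1}o\big)\le C\qquad\text{and}\qquad d(o,x_no)\ge \varepsilon n-C. \tag{2}$$
*Consequently, for some finite $\mathsf X$, there is an $\mathsf X$-ray that visits each element of $G$ only finitely often. The same holds when $P$ is replaced by any larger finite forward-invariant set.*

A map with five postcritical points has hyperbolic orbifold and is not Lattès. So the conjecture fails for every number of marked points greater than four, and the theorem of [BDP] is sharp. Since $\sigma$ is 1-Lipschitz, linear escape is the fastest possible order.

**Theorem 2.** *For the same map there are simple closed curves $\xi_m$ and components $\delta_m$ of $f^{-m}(\xi_m)$ with*
$$\ell(\xi_m)\le C\cdot45^m,\qquad \ell(\delta_m)\ge C^{-1}\cdot315^m.$$
*In particular $\ell(\delta_m)/\ell(\xi_m)^{3/2}\to\infty$, and (1) fails even with $\varepsilon=0$.*

These theorems do not decide the curve or graph attractor conjectures. They show that, in general, neither the $\mathsf X$-ray statement nor an estimate like (1) is available to prove them.

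### Method

Bonk, Hlushchanka and Lodge [BHL] showed that reality can force $\sigma$ to respect a tessellation by ideal triangles. Each tile has only finitely many cusps, so the behaviour of an interior orbit controls the dynamics of curves. We use this idea in complex dimension two and in the opposite direction. A real symmetry gives a $\sigma$-invariant ideal pentagon, and inspecting its five boundary curves shows that interior orbits converge. This lets us prescribe the combinatorics of $f$ and still prove that it is rational.

The combinatorics is designed as follows.

- Each pullback divides the twisting about a curve $\alpha$ by 45.
- While that twisting lasts, $f$ acts on a subsurface $W$ as a Lattès map of degree 63. This can multiply a twist inside $W$ by 63.
- One further pullback converts twisting inside $W$ back into twisting about $\alpha$.

Since $63>45$, the cycle gains, provided a growing twist in $W$ can be reached quickly. Selberg's spectral gap ensures this. Subsurfaces of Lattès type were already singled out as a difficulty in [BDP, §1.3].

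## 2. Preliminaries

Products of maps are compositions, and $\simeq$ denotes isotopy rel $P$. A curve is *essential* if it has at least two marked points on each side. Curves are usually identified with their isotopy classes. Standard facts about mapping classes can be found in [FM].

Mapping classes act on $\mathcal T$ by $g[\varphi]=[\varphi g^{-1}]$, composed with complex conjugation if $g$ reverses orientation. Pullback maps are 1-Lipschitz and satisfy $\sigma_{FF'}=\sigma_{F'}\sigma_F$. Moreover,
$$gF\simeq F\tilde g\quad\Longrightarrow\quad\sigma_F(g\tau)=\tilde g\,\sigma_F(\tau). \tag{3}$$

We use two standard lifting facts for a Thurston map $F$.

**(L1)** Suppose the components $\delta_j$ of $F^{-1}(\xi)$ have degrees $d_j$ dividing $n$. Then the Dehn twists satisfy $T_\xi^nF\simeq F\prod_jT_{\delta_j}^{n/d_j}$.

**(L2)** Let $U$ be a disc with no marked point on its boundary. A finite-index subgroup of the pure mapping classes supported in $U$ consists of classes $u$ with $uF\simeq F\tilde u$, where $\tilde u$ is pure and supported in $F^{-1}(U)$.

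For (L2), take a base point outside $U$ and pass to the stabilizer of the monodromy homomorphism of $F$. Its elements have lifts equal to the identity outside $F^{-1}(U)$. Then pass to the subgroup whose lifts fix $F^{-1}(P)$ pointwise.

Call a sequence in $G$ a **$C$-chain** if it satisfies the first inequality in (2).

**Lemma 3.** *For each $C$ there is a finite $\mathsf X$ such that every infinite $C$-chain is an $\mathsf X$-ray.*

*Proof.* The preimage in $\mathcal T$ of the finite set $\rho(\phi^{-1}(\star))$ has finitely many points within distance $C$ of $o$. Join $o$ to each of them, and let $\mathsf X$ consist of the projections of these paths.

The loop $x_n$ is the projection of a path from $o$ to $x_no$. Lifting by $\phi$ and applying $\rho$ gives the projection of a path from $o$ to $\sigma(x_no)$. Closing it with the element of $\mathsf X$ that corresponds to $x_{n+1}^{-1}\sigma(x_no)$ gives the loop $x_{n+1}$. ∎

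We also use two published theorems.

**Pilgrim's theorem** [P1]. *Let $F$ be a Thurston map with hyperbolic orbifold that is not equivalent to a rational map, and let $\tau\in\mathcal T$. The essential curves whose lengths tend to zero along $\sigma_F^n(\tau)$ form a nonempty multicurve, whose Thurston matrix has spectral radius at least 1.*

The Thurston matrix sends a curve $\xi$ to the sum of the essential components $\delta$ of $F^{-1}(\xi)$, each weighted by $1/\deg(F|_\delta)$.

Let $\Gamma=\{\gamma\in SL_2(\mathbb Z):\gamma\equiv I \bmod 2\}$.

**Selberg's theorem, in expander form** ([Se]; [Lu, §§4.3–4.4]). *Let $\Sigma_0$ be a finite symmetric generating set of $\Gamma$ containing $I$. There is $\theta>0$ with the following property. If $\Gamma$ acts transitively on a finite set $Z$ through a congruence quotient, then $|\Sigma_0Y|\ge(1+\theta)|Y|$ for every $Y\subset Z$ with $|Y|\le|Z|/2$.*

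## 3. The map

Let $S$ be the double of a pentagon, with vertices $P=\{p_1,\dots,p_5\}$ in cyclic order. Let $\iota$ be the reflection exchanging the two faces. Each edge determines a curve, the boundary of its regular neighbourhood:

| edge | $E_{12}$ | $E_{23}$ | $E_{34}$ | $E_{45}$ | $E_{51}$ |
|---|---|---|---|---|---|
| curve | $\alpha$ | $\nu$ | $\beta$ | $\kappa$ | $\mu$ |

Let $a,b,t$ be the Dehn twists about $\alpha,\beta,\nu$. Let $c$ be the half twist along $E_{12}$ with $c^2=a$. Note that $a$ and $b$ commute.

Let $\Pi$ be the quotient of $\mathbb R^2$ by the maps $z\mapsto\pm z+w$ with $w\in2\mathbb Z^2$, and write its points as $[u,v]$. Equivalently, $\Pi$ is the cylinder $(\mathbb R/2\mathbb Z)\times[0,1]$ with each boundary circle folded by $u\sim-u$.

We use two oriented identifications of $S$ with $\Pi$. In both, $\iota[u,v]=[-u,v]$, and the five edges make up the boundary of the unit square.

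| | $p_1$ | $p_2$ | $p_3$ | $p_4$ | $p_5$ |
|---|---|---|---|---|---|
| chart I | $[0,0]$ | $[1,0]$ | $[1,1]$ | $[0,1]$ | $[0,\frac12]$ |
| chart II | $[1,0]$ | $[0,0]$ | $[0,1]$ | $[\frac12,1]$ | $[1,1]$ |

### The factor $L$

For $j=7,9$, choose an odd increasing homeomorphism $\lambda_j$ of $\mathbb R$ with $\lambda_j(u+2)=\lambda_j(u)+2j$ and with $\lambda_j(u)=u$ for $|u|\le2/3$. Then $\lambda_j(1)=j$. In chart I, put
$$L[u,v]=[\lambda_9(u),\lambda_7(v)].$$
This branched covering has degree 63 and critical values $p_1,\dots,p_4$. It fixes $P$ pointwise and commutes with $\iota$. It is the identity near $E_{51}$. When $p_5$ is forgotten, it is isotopic to the map induced by $\operatorname{diag}(9,7)$.

### The factor $h$

Take the cylinder $(\mathbb R/10\mathbb Z)\times[0,1]$ and write $I_j=[j,j+1]$. On each boundary circle, glue these intervals in pairs by orientation-reversing isometries:

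- bottom: $I_0\sim I_9,\ I_1\sim I_8,\ I_2\sim I_7,\ I_3\sim I_4,\ I_5\sim I_6$;
- top: $I_0\sim I_9,\ I_1\sim I_8,\ I_2\sim I_3,\ I_4\sim I_5,\ I_6\sim I_7$.

Both pairings are noncrossing, so the result is a sphere $\tilde S$. Each gluing has the form $u\mapsto2j-u$. Hence $(u,v)\mapsto[u,v]$, read in chart II, is a branched covering $h\colon\tilde S\to S$ of degree 5. The integer boundary points are identified as follows.

| location | classes | image |
|---|---|---|
| bottom, odd | $\{1,9\},\{3,5,7\}$ | $p_1$ |
| bottom, even | $\{0\},\{2,8\},\{4\},\{6\}$ | $p_2$ |
| top, even | $\{0\},\{2,4,6,8\}$ | $p_3$ |
| top, odd | $\{1,9\},\{3\},\{5\},\{7\}$ | $p_5$ |

The size of a class is its local degree. Thus the critical values of $h$ are $p_1,p_2,p_3,p_5$.

The map $u\mapsto-u$ is a reflection of $\tilde S$. Its fixed circle consists of the segments $u=0$ and $u=5$, the bottom intervals $I_0,I_1,I_2$, and the top intervals $I_0,I_1,I_4$. The points
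$$(1,0),\ (0,0),\ (0,1),\ (\tfrac12,1),\ (1,1)$$
lie on this circle in cyclic order. Identify $\tilde S$ with $S$ by an oriented homeomorphism that respects the reflections and sends these points to $p_1,\dots,p_5$.

In the domain of $h$, the edge $E_{12}$ is now the bottom $I_0$, the edge $E_{23}$ is the segment $u=0$, and $E_{34}\cup E_{45}$ is the top $I_0$. The covering is injective near
$$J=E_{23}\cup E_{34},$$
so we may choose the identification to make $h$ the identity near $J$. The map $h$ fixes $P$ pointwise and commutes with $\iota$.

In chart II, $c$ is represented by one of the two shears $(u,v)\mapsto(u\pm(v-1),v)$ of the folded cylinder. The sign will not matter.

**Lemma 4.** *The essential components of the following preimages are as listed.*

| preimage | essential components |
|---|---|
| $L^{-1}(\alpha)$ | one copy of $\alpha$ and six of $\beta$, each of degree 9 |
| $L^{-1}(\beta)$ | seven copies of $\beta$, each of degree 9 |
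| $L^{-1}(\kappa)$ | none |
| $h^{-1}(\alpha)$ | $\alpha$, of degree 5 |
| $h^{-1}(\beta)$ | $\beta$, of degree 1 |
| $h^{-1}(\kappa)$ | $\kappa$ |
| $h^{-1}(c^{45}\mu)$ | none |
| $h^{-1}(c^{45}\nu)$ | $\kappa$ |

*Proof.* In chart I, $\alpha$ and $\beta$ are the horizontal circles $v=1/4$ and $v=3/4$. Each has seven horizontal preimages of degree 9. All of these lie above $p_5$, except the circle $v=1/4$ itself.

The components of $L^{-1}(E_{45})$ are trees, and the only marked points on them are $p_4$ and $p_5$. The component through $p_5$ is $\{0\}\times\lambda_7^{-1}[\frac12,\frac32]$, which misses $p_4$. This proves the first three rows.

In chart II, $\alpha$ is a horizontal circle, which gives the fourth row. The preimage $h^{-1}(E_{34})$ consists of $E_{34}$ and a star without marked points. The preimage $h^{-1}(E_{45})$ consists of a star containing $E_{45}$ and no further marked point, together with arcs without marked points. This gives the next two rows.

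The arc $c^{45}E_{51}$ lifts to five segments, running from each even bottom point $u$ to the top point $u+5$ modulo 10. They form three trees:
$$\{0\to5\},\qquad\{2\to7,\ 8\to3\},\qquad\{4\to9,\ 6\to1\}.$$
Their marked points are, respectively, $p_2$, none, and $p_5$. So $c^{45}\mu$ has no essential preimage.

Finally, $c^{45}\nu$ bounds a regular neighbourhood of $E_{45}\cup c^{45}E_{51}$. The preimage of this arc consists of the same three trees with extra leaves attached. Only the third contains two marked points, and it contains $E_{45}$. ∎

By (L1),
$$a^5h\simeq ha,\qquad a^9L\simeq Lab^6,\qquad b^9L\simeq Lb^7. \tag{4}$$

Define
$$f=a^{-22}\,h\,L\,b^3.$$
It has degree 315, fixes $P$ pointwise, and has $P$ as its set of critical values. So its postcritical set is $P$ and its orbifold is hyperbolic. Its pullback map is
$$\sigma(\tau)=b^{-3}\sigma_L\sigma_h(a^{22}\tau). \tag{5}$$

## 4. An invariant pentagon

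**Proposition 5.** *The map $f$ is equivalent to a rational map.*

*Proof.* Conjugation by $\iota$ inverts $a$, $b$ and $c$. Put $\iota'=c\iota c^{-1}=a\iota$. This is a reflection fixing $P$ pointwise. By (4), $a^{45}hL\simeq hLab^6$, and therefore
$$\iota'f\simeq a^{23}hLb^{-3}\iota\simeq a^{-22}hL\,ab^{3}\iota\simeq f\iota'.$$
By (3), $\sigma$ preserves the nonempty set $\Delta\subset\mathcal T$ of points fixed by $\iota'$.

We claim that only the five curves
$$\alpha,\quad\beta,\quad\kappa,\quad c\nu,\quad c\mu \tag{6}$$
can be very short at a point of $\Delta$. These are the sides of the ideal pentagon.

Suppose $\xi$ is very short at such a point. Then $\iota'\xi$ has the same length, so the two geodesics are equal or disjoint by the collar lemma. They induce the same partition of $P$, so they are isotopic. Thus $c^{-1}\xi$ is $\iota$-invariant.

Take the geodesic representative of $c^{-1}\xi$ in an $\iota$-symmetric hyperbolic metric. It crosses the edges of the pentagon, so $\iota$ acts on it as a reflection of a circle, with exactly two fixed points. It therefore consists of one chord in each face. Being essential, it is one of $\alpha,\nu,\beta,\kappa,\mu$. Since $c$ fixes $\alpha,\beta,\kappa$, the claim follows.

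Suppose $f$ is not equivalent to a rational map. Pilgrim's theorem, applied to an orbit in $\Delta$, gives a multicurve among the curves (6) whose Thurston matrix has spectral radius at least 1.

We have $f^{-1}(\xi)=b^{-3}L^{-1}h^{-1}(c^{44}\xi)$. By Lemma 4, the Thurston transformation is
$$\alpha\mapsto\tfrac1{45}\alpha+\tfrac6{45}\beta,\qquad\beta\mapsto\tfrac79\beta,\qquad\kappa,\ c\nu,\ c\mu\mapsto0.$$
Every principal submatrix has spectral radius at most $7/9$, a contradiction. ∎

From now on, $o$ is the fixed point of $\sigma$.

## 5. Pulling back mapping classes of a subsurface

Let $W$ be the disc bounded by $\mu$ that contains $p_2,p_3,p_4$. Let $G_W\le G$ be the group of classes supported in $W$. It contains $b$ and $t$. Up to isotopy, $W$ is both a thin neighbourhood of $J$ and the complement of a thin neighbourhood of $E_{51}$.

**Forgetting $p_4$** turns each $g\in G_W$ into a power of the twist about $\partial W$. The exponent defines a homomorphism $\operatorname{lk}\colon G_W\to\mathbb Z$ with $\operatorname{lk}(t)=1$.

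**Forgetting $p_5$** and using chart I gives a homomorphism $g\mapsto\bar g\in\Gamma/\{\pm I\}$. It is onto, because
$$\bar b=\begin{pmatrix}1&\pm2\\0&1\end{pmatrix},\qquad\bar t=\begin{pmatrix}1&0\\\mp2&1\end{pmatrix}.$$
The essential curves in $W$ other than $\mu$ correspond bijectively to rational directions in $\mathbb R^2$. Write $\omega(v)$ for the curve with direction $v$. Then $g\,\omega(v)=\omega(\bar gv)$, and $\nu=\omega(\mathbf e)$ where $\mathbf e=(0,1)^T$.

We write $\tau\approx\tau'$ when $d(\tau,\tau')$ is bounded by a constant independent of the mapping classes and integers involved.

**Lemma 6.** *For $g\in G_W$ we have $\sigma_h(go)\approx go$.*

*Proof.* Take $W$ to be a thin neighbourhood of $J$. The preimage $h^{-1}(J)$ has two components. One is $J$, near which $h$ is the identity. The other consists of the segments $u=2,4,6,8$ with some leaves attached. It misses the arc $E_{12}\cup J\cup E_{45}$, which contains $P$, so it lies in a disc without marked points.

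By (L2), $uh\simeq hu$ for all $u$ in a finite-index subgroup of $G_W$. Write $g=ur$, with $r$ in a finite set of coset representatives. By (3), $d(\sigma_h(go),go)=d(\sigma_h(ro),ro)$. ∎

The next lemma converts twisting in $W$ into twisting about $\alpha$.

**Lemma 7.** *Let $k\in5\mathbb Z$ and $g\in G_W$. Let $k'$ be an integer within distance 1 of $k/45+\operatorname{lk}(g)/18$. Then*
$$\sigma(a^kgo)\approx a^{k'}b^lo\quad\text{for some } l\in\mathbb Z.$$

*Proof.* Again take $W$ to be a thin neighbourhood of $J$. The arc $a^2E_{23}$ lifts under $h$ to segments from each even bottom point $u$ to the top point $u\pm4$. The two signs are exchanged by $\iota$, so we assume the sign is $+$. Then $h^{-1}(a^2W)$ has two components, $N_1$ and $N_2$.

The component $N_1$ is a neighbourhood of the union of $E_{34}$ and the segment $6\to0$. It is a disc bounded by $\beta$, with marked points $p_3,p_4$.

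The component $N_2$ has degree 4. It is a neighbourhood of the graph formed by the segments
$$0\to4,\qquad2\to6,\qquad4\to8,\qquad8\to2,$$
with some leaves attached. The only cycle in this graph is formed by $8\to2$ and $2\to6$. So $N_2$ is an annulus, and its only marked point is $p_2$.

One side of the cycle is the region with bottom $[-2,2]$ and top $[2,6]$. Let $D_1$ be the complementary disc of $N_2$ on that side. Its only marked point is $p_1$. This is also its only preimage of $p_1$, and the local degree there is 2. Hence both boundary curves of $N_2$ have degree 2. The disc $N_2\cup D_1$ contains $E_{12}$ and no further marked point, so its boundary is $\alpha$.

By (L2), for $u$ in a finite-index subgroup of $G_W$, the class $a^2ua^{-2}$ has a pure lift supported in the twice-marked discs $N_2\cup D_1$ and $N_1$. This lift is therefore of the form $a^{i}b^{j}$. Shrink the subgroup so that $\operatorname{lk}(u)$ is even.

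To compute $i$ we may forget $p_4$, because it is not a critical value of $h$ and has no marked preimage in $N_2$. Then $u$ becomes the $\operatorname{lk}(u)$-th power of the boundary twist. The boundary curves of $N_2$ have degree 2, so $i=\operatorname{lk}(u)/2$.

Now $a^{k+22}=(a^5)^{k/5+4}a^2$. Using (3), (4) and finitely many coset representatives, we get
$$\sigma_h(a^{k+22}go)\approx a^{i'}b^{j'}o,\qquad i'=k/5+\operatorname{lk}(g)/2+O(1).$$
By (4) again, $\sigma_L(a^{i'}b^{j'}o)\approx a^{\lfloor i'/9\rfloor}b^{j''}o$ for some $j''$. We have $\lfloor i'/9\rfloor=k'+O(1)$, and $a,b$ commute. So (5) finishes the proof. ∎

Put $A=\operatorname{diag}(7,9)=63\cdot\operatorname{diag}(9,7)^{-1}$. Take $W$ to be the complement of a neighbourhood of $E_{51}$ on which $L$ is the identity. Then $L^{-1}(W)\subset W$, and so
$$\text{every component of }L^{-1}(\omega(v))\text{ is isotopic to }\omega(Av). \tag{7}$$

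**Lemma 8.** *Let $\mathcal F$ be a finite set of matrices. There is a constant $C$ with the following property. Suppose $g\in G_W$ and $\gamma,\gamma'\in\Gamma$ satisfy $\bar g=\pm\gamma$ and $M=\gamma'^{-1}A\gamma\in\mathcal F$. Then there is $g'\in G_W$ with $\bar g'=\pm\gamma'$ and*
$$d(\sigma_L(go),g'o)\le C.$$
*If $M=\operatorname{diag}(1,63)$, then moreover $d(\sigma_L(gt^so),g't^{63s}o)\le C$ for every $s\in\mathbb Z$.*

*Proof.* By (L2), write $g=ur$, where $r$ lies in a fixed finite set and $uL\simeq L\tilde u$ with $\tilde u\in G_W$. The matrix of $\tilde u$ is $\pm A\bar uA^{-1}$, and
$$\gamma'=A\gamma M^{-1}=\pm(A\bar uA^{-1})(A\bar rM^{-1}).$$
So $A\bar rM^{-1}$ lies in a fixed finite subset of $\Gamma/\{\pm I\}$. Choose a preimage $r'\in G_W$ for each element of that subset, and set $g'=\tilde ur'$. Then $d(\sigma_L(go),g'o)=d(\sigma_L(ro),r'o)$, which takes finitely many values.

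Suppose $M=\operatorname{diag}(1,63)$. Then $\operatorname{diag}(9,7)$ maps the primitive vector $\gamma'\mathbf e$ to the primitive vector $\gamma\mathbf e$. Thus $L^{-1}(g\nu)$ has 63 components of degree one, all isotopic to $g'\nu$ by (7). By (L1),
$$(gtg^{-1})L\simeq L(g'tg'^{-1})^{63}.$$
The last assertion follows from (3). ∎

## 6. Reaching a growing twist quickly

**Proposition 9.** *There is a finite set $\mathcal F$ of integer matrices with the following property. Let $m\ge200$, let $\gamma_0\in\Gamma$, and let*
$$A_i=\begin{pmatrix}7&2e_i\\0&9\end{pmatrix},\qquad e_i\in\mathbb Z,\quad0\le i<m.$$
*Then there are $\gamma_1,\dots,\gamma_m\in\Gamma$ and $n\le m/20$ such that the matrices $M_i=\gamma_{i+1}^{-1}A_i\gamma_i$ all lie in $\mathcal F$, and $M_i=\operatorname{diag}(1,63)$ for $n\le i<m$.*

*Proof.* We use a time-dependent version of the usual argument that bounds the diameter of an expander.

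**Lattices.** Put $D=63$ and $B_i=A_{m-1}\cdots A_i$, with $B_m=I$. Define
$$\Lambda_i=D^{m-i}B_i^{-1}\mathbb Z^2\subset\mathbb Z^2.$$
The diagonal entries of $B_i$ are coprime, so $\mathbb Z^2/\Lambda_i$ is cyclic of order $D^{m-i}$. Also $A_i\Lambda_i=D\Lambda_{i+1}$.

For $i<m$, let $Z_i$ be the set of all sublattices of $\mathbb Z^2$ with cyclic quotient of order $D^{m-i}$. It is the projective line over $\mathbb Z/D^{m-i}$, so $|Z_i|=\frac{32}{21}D^{m-i}$. Since $D$ is odd, $\Gamma$ maps onto $SL_2(\mathbb Z/D^{m-i})$ and acts transitively on $Z_i$.

Define $\pi_i\colon\Gamma\to Z_i$ by $\pi_i(\gamma)=\gamma^{-1}\Lambda_i$. If $M=\gamma'^{-1}A_i\gamma$, then
$$M\pi_i(\gamma)=D\,\pi_{i+1}(\gamma'). \tag{8}$$
So, given $M$, either of these two lattices determines the other.

**The set $\mathcal F$.** By Hermite normal form, the integer matrices of determinant $D$ fall into finitely many left $\Gamma$-orbits and finitely many right $\Gamma$-orbits. Let $\mathcal F_0$ be a finite set of such matrices that meets all these orbits and contains $\operatorname{diag}(1,D)$.

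By Selberg's theorem, a fixed power $\Sigma$ of $\Sigma_0$ has the following property. For all $m$, all $i<m$ and all $Y\subset Z_i$,
$$|\Sigma Y|\ge|\mathcal F_0|\,D^{100}|Y|\qquad\text{or}\qquad|\Sigma Y|>|Z_i|/2. \tag{9}$$
Put $\mathcal F=\Sigma\mathcal F_0\Sigma$. Call a sequence of elements $\gamma_i$ *admissible* if all its matrices $M_i$ lie in $\mathcal F$. Put $q=\lceil m/50\rceil$ and $n=2q$. Then $n\le m/20$.

**Forward growth.** Let $R_i$ be the set of elements reached at time $i$ by admissible sequences starting from $\gamma_0$. Let $Y_i=\pi_i(R_i)$.

For each $\gamma\in R_i$, choose $\gamma'$ with $\gamma'^{-1}A_i\gamma\in\mathcal F_0$. By (8), the lattices $\pi_{i+1}(\gamma')$ form a set $Y'$ with $|Y'|\ge|Y_i|/|\mathcal F_0|$. For $y\in\Sigma$ we have $\gamma'y^{-1}\in R_{i+1}$ and $\pi_{i+1}(\gamma'y^{-1})=y\,\pi_{i+1}(\gamma')$. Hence $Y_{i+1}\supset\Sigma Y'$.

By (9), either $|Y_{i+1}|\ge D^{100}|Y_i|$ or $|Y_{i+1}|>|Z_{i+1}|/2$. Once the second alternative holds it persists, because the first then becomes impossible. Since $D^{100q}>|Z_q|$, we conclude that $|Y_q|>|Z_q|/2$.

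**Backward growth.** By transitivity, choose $\eta_n\in\Gamma$ with $\mathbf e\in\pi_n(\eta_n)$. Run the same argument backwards from time $n$. Given $\gamma'$ at time $i+1$, choose $\gamma$ with $\gamma'^{-1}A_i\gamma\in\mathcal F_0$, and use the elements $\gamma y^{-1}$ for $y\in\Sigma$.

By (8) and (9), the admissible sequences $\eta_q,\dots,\eta_n$ ending at $\eta_n$ realize more than half of $Z_q$ as values of $\pi_q(\eta_q)$.

**Splicing.** We can therefore choose admissible sequences $\gamma_0,\dots,\gamma_q$ and $\eta_q,\dots,\eta_n$ with $\pi_q(\gamma_q)=\pi_q(\eta_q)$. Then $u_q=\gamma_q\eta_q^{-1}\in\Gamma$ preserves $\Lambda_q$. Define $u_{i+1}=A_iu_iA_i^{-1}$ for $q\le i<n$.

We check inductively that $u_i$ lies in $\Gamma$ and preserves $\Lambda_i$. First,
$$\Lambda_i+D\mathbb Z^2=DA_i^{-1}\mathbb Z^2,$$
because the left side is contained in the right and both have index $D$. So $u_i$ preserves $A_i^{-1}\mathbb Z^2$, which means that $u_{i+1}$ is integral. It preserves $\Lambda_{i+1}$. It lies in $\Gamma$ because $A_i\equiv I\bmod2$.

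Put $\gamma_i=u_i\eta_i$ for $q\le i\le n$. Then $\gamma_{i+1}^{-1}A_i\gamma_i=\eta_{i+1}^{-1}A_i\eta_i$. So $\gamma_0,\dots,\gamma_n$ is admissible, and $\gamma_n\mathbf e\in\Lambda_n$.

**The remaining steps.** Suppose $n\le i<m$ and $v=\gamma_i\mathbf e\in\Lambda_i$. Put $v'=A_iv/D\in\Lambda_{i+1}$. The vector $v'$ is primitive, because the integer matrix $DA_i^{-1}$ maps it to the primitive vector $v$. Also $v'\equiv\mathbf e\bmod2$. So there is $\gamma'\in\Gamma$ with $\gamma'\mathbf e=v'$.

The matrix $\gamma'^{-1}A_i\gamma_i$ has determinant $D$, has second column $D\mathbf e$, and is congruent to $I$ modulo 2. It therefore equals $\begin{pmatrix}1&0\\2j&D\end{pmatrix}$ for some $j$. Put $\gamma_{i+1}=\gamma'\begin{pmatrix}1&0\\2j&1\end{pmatrix}$. Then $M_i=\operatorname{diag}(1,D)$ and $\gamma_{i+1}\mathbf e\in\Lambda_{i+1}$, so the induction continues. ∎

Fix this set $\mathcal F$ for the rest of the paper.

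## 7. Proof of Theorem 1

Say that an integer $k$ has **depth $m$** if
$$2k-1\equiv-45^m\pmod{10\cdot45^m}.$$
The integers of depth $m$ form one residue class modulo $5\cdot45^m$.

Given $k$ of depth $m$, define integers $k_0=k,k_1,\dots,k_m$ by $2k_i-1=(2k-1)/45^i$. Then $k_i+22=45k_{i+1}$ and $k_m\in5\mathbb Z$. Put $w_i=b^{6k_{i+1}-3}\in G_W$. By (4) and (5),
$$\sigma(a^{k_i}\tau)=a^{k_{i+1}}w_i\,\sigma_L\sigma_h(\tau)\qquad(0\le i<m). \tag{10}$$
Let $A_i=\bar w_iA$, using the unipotent representative of $\bar w_i$. These matrices have the form required in Proposition 9.

**Lemma 10.** *There is a constant $C$ with the following property. Let $m\ge200$, let $k$ have depth $m$, and let $g\in G_W$. Then there is an interval of length at least $(51^m-1)/18$ such that, for every integer $k'$ in it, there is a $C$-chain*
$$y_0=a^kg,\quad y_1,\ \dots,\ y_m,\quad y_{m+1}\in a^{k'}G_W,$$
*with $y_i\in a^{k_i}G_W$ for $i\le m$.*

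*Proof.* Apply Proposition 9 to the matrices $A_i$ and a representative $\gamma_0$ of $\bar g$. This gives $\gamma_1,\dots,\gamma_m$ and $n$.

Put $g_0=g$. Given $g_i$ with $\bar g_i=\pm\gamma_i$, apply Lemma 8 with $\gamma=\gamma_i$ and $\gamma'=\bar w_i^{-1}\gamma_{i+1}$. The matrix $M$ in that lemma is $M_i$. Let $g'$ be the resulting element and put $g_{i+1}=w_ig'$. Then $\bar g_{i+1}=\pm\gamma_{i+1}$.

By (10), Lemmas 6 and 8, and the fact that $\sigma_L$ is 1-Lipschitz,
$$\sigma(a^{k_i}g_it^{j}o)\approx a^{k_{i+1}}g_{i+1}t^{63j}o. \tag{11}$$
This holds for $j=0$ when $i<n$, and for every integer $j$ when $i\ge n$.

Choose an integer $s$ with $0\le s<63^{m-n}$, and set $s_i=\lfloor s/63^{m-i}\rfloor$. Then $s_i=0$ for $i\le n$, and $0\le s_{i+1}-63s_i\le62$ for all $i<m$. By (11), the elements
$$y_i=a^{k_i}g_it^{s_i}\qquad(0\le i\le m)$$
form a chain whose constant does not depend on $m$, $k$, $g$ or $s$.

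Since $k_m\in5\mathbb Z$, Lemma 7 extends this chain by one step into $a^{k'}G_W$, for any integer $k'$ within distance 1 of
$$\frac{k_m}{45}+\frac{\operatorname{lk}(g_m)+s}{18}.$$
The element $g_m$ does not depend on $s$. So, as $s$ varies, we obtain every integer in an interval of length $(63^{m-n}-1)/18$. Finally, $63^{m-n}\ge63^{0.95m}>51^m$. ∎

### Iterating the cycle

Let $m$ be large and put $m'=\lceil1.01m\rceil$. Since $45^{1.01}<47$, we have $45^{m'}\le45\cdot47^m$.

The interval in Lemma 10 has length at least $50^m$. So it contains a subinterval of length $50^m/4$ on which $|k'|\ge50^m/4$. For large $m$ this subinterval is longer than $5\cdot45^{m'}$. We may therefore choose $k'$ of depth $m'$ with $|k'|\ge50^m/4$, and apply Lemma 10 again from $y_{m+1}$.

Start from $a^k$, where $k$ has a large depth $m_0$, and repeat indefinitely with $m_{j+1}=\lceil1.01m_j\rceil$. This produces an infinite $C$-chain $(x_n)$ with $x_n\in a^{K_n}G_W$ for certain integers $K_n$. Throughout the cycle of depth $m_{j+1}$,
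$$|2K_n-1|\ \ge\ \frac{50^{m_j}/2-1}{45\cdot47^{m_j}}.$$
The depths grow geometrically, so $n=O(m_j)$ during that cycle. Hence $|K_n|$ grows at least exponentially in $n$.

### Linear escape

The group $G_W$ fixes $\mu$, and the intersection number $i(\alpha,\mu)$ is 2. So
$$i(x_n\mu,\mu)=i(a^{K_n}\mu,\mu)=4|K_n|.$$
By the collar lemma, the length of $x_n\mu$ at $o$ is at least a constant times $|K_n|$. Its length at $x_no$ is the constant $\ell(\mu)$. By Wolpert's inequality, lengths at two points at distance $d$ differ by a factor of at most $e^{2d}$. Therefore
$$d(o,x_no)\ge\tfrac12\log|K_n|-O(1).$$
This proves (2), after enlarging $C$. By Lemma 3, $(x_n)$ is an $\mathsf X$-ray.

### More marked points

Regard $f$ as a rational map, and let $P'\supset P$ be finite and forward invariant. Such sets exist in every cardinality at least five, since preimages can be added one at a time. Use primes for the associated objects.

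The forgetful map $\mathcal T'\to\mathcal T$ is 1-Lipschitz, sends $o'$ to $o$, and semiconjugates $\sigma'$ to $\sigma$. It is equivariant for the surjection $G'\to G$. Since a finite-index subgroup of $G'$ lifts, $\sigma'(G'o')$ lies within bounded distance of $G'o'$.

Suppose $x_n'\in G'$ maps to $x_n$. Choose $z\in G'$ with $\sigma'(x_n'o')\approx zo'$, and let $z_0$ be its image in $G$. Then $z_0o\approx x_{n+1}o$, so $z_0^{-1}x_{n+1}$ lies in a fixed finite set. Fix a lift to $G'$ of each element of that set. Let $x'_{n+1}$ be $z$ times the lift of $z_0^{-1}x_{n+1}$.

Starting from any lift of $x_0$, this defines a chain in $G'$ that projects to $(x_n)$. It therefore escapes at least linearly. ∎

## 8. Proof of Theorem 2

Let $k_0=(1-45^m)/2$. This integer has depth $m$, and $k_m=0$. Use the notation $w_i,A_i$ of Section 7.

By (4), for any curve $\xi$,
$$f^{-1}(a^{k_i}\xi)\simeq a^{k_{i+1}}w_i\,L^{-1}h^{-1}(\xi).$$
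Since $h$ is the identity near $J$, the preimage $h^{-1}(\omega(v))$ has a component isotopic to $\omega(v)$. By (7), $f^{-1}(a^{k_i}\omega(v))$ then has a component isotopic to $a^{k_{i+1}}\omega(A_iv)$. Hence $f^{-m}(a^{k_0}\omega(v))$ has a component isotopic to $\omega(Bv)$, where
$$B=A_{m-1}\cdots A_0=\begin{pmatrix}7^m&e\\0&9^m\end{pmatrix}$$
and the integer $e$ depends only on $m$.

Choose an integer $l$ with $le\ge0$ and $|l|\in\{45^m,45^m+1\}$ such that 3 does not divide $2\cdot7^ml+e$. Put $v=(2l,1)^T$, and set
$$\xi_m=a^{k_0}\omega(v)=a^{k_0}b^{\pm l}\nu,\qquad\delta_m=\omega(Bv).$$

The curves $\alpha$ and $\beta$ are disjoint, and each meets $\nu$ twice. So
$$\ell(\xi_m)\le\ell(\nu)+2|k_0|\,\ell(\alpha)+2|l|\,\ell(\beta)\le C\cdot45^m.$$

The vector $Bv=(2\cdot7^ml+e,\ 9^m)^T$ is primitive. So
$$i(\delta_m,\nu)=2\,|2\cdot7^ml+e|\ge315^m.$$
The collar lemma gives $\ell(\delta_m)\ge C^{-1}315^m$. The last assertion of the theorem follows from $45^{3/2}<315$. ∎
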